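\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Decomposing Path-Separable Graphs with One Random Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A padded decomposition is a random partition of a metric space into clusters of bounded diameter that is unlikely to split any given small ball. Kamma and Krauthgamer proved that every $p$-path-separable graph on $n$ vertices has such a decomposition with padding parameter $O(\ln(p\ln n))$.

We give a short, self-contained proof of their theorem. Each vertex is labeled by a nearby separator path and by its rounded distance from an endpoint of that path. The partition of Calinescu, Karloff and Rabani is then run with labels in place of centers. The only randomness is one uniform radius and one uniform permutation, and the proof needs neither nets nor truncated exponential distributions.
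\end{abstract}

\section{Introduction}\label{sec:intro}

Many algorithms for metric spaces begin by cutting the space at random into pieces of small diameter. This step underlies results on metric embeddings \cite{Bartal96,FRT04}, distance oracles \cite{MN07}, multicommodity flows \cite{KPR93} and $0$-extension \cite{CKR04}, and their guarantees depend on how rarely a small ball is cut.

In a metric space $(X,d)$, write $B(x,\varrho)=\{y\in X: d(x,y)\le\varrho\}$. The parts of a partition $\Pi$ of $X$ are its \emph{clusters}, and $\Pi(x)$ is the cluster of $x$. We measure the quality of a random partition as in \cite{AGGNT14,KK17}.

\begin{definition}\label{def:beta}
A metric space $(X,d)$ is \emph{$\beta$-decomposable} if for each $\Delta>0$ it has a random partition $\Pi$ with two properties.
\begin{enumerate}
\item[(a)] Diameter Bound: the clusters of $\Pi$ always have diameter at most $\Delta$.
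\item[(b)] Padding: $\Pr[B(x,\gamma\Delta)\subseteq\Pi(x)]\ge 2^{-\beta\gamma}$ whenever $x\in X$ and $0\le\gamma\le 1/100$.
\end{enumerate}
\end{definition}

A connected graph $G=(V,E,w)$ with non-negative edge weights is called $\beta$-decomposable if its shortest-path metric $d_G$ is. Every $n$-point metric has $\beta=O(\log n)$ \cite{Bartal96}. A line of work on $K_h$-minor-free graphs \cite{KPR93,AGGNT14} led to the optimal bound $\beta=O(\log h)$ of Conroy and Filtser \cite{CF25}.

\paragraph{Shortest-Path Separators.}
Planar graphs can be split evenly by deleting a few shortest paths \cite{T04}. Abraham and Gavoille \cite{AG06} made this property into a definition. Below, a single vertex counts as a path, and $S=V$ is allowed.

\begin{definition}\label{def:sep}
A graph $G=(V,E,w)$ is \emph{$p$-path-separable} if it has a vertex set $S=P_1\cup\dots\cup P_m$ for which the following conditions hold.
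\begin{enumerate}
\item Each $P_j$ is a union of $p_j$ shortest paths of $G_j:=G\setminus(P_1\cup\dots\cup P_{j-1})$.
\item $p_1+\dots+p_m\le p$.
\item Each connected component of $G\setminus S$, called a \emph{flap}, has at most $|V|/2$ vertices and is itself $p$-path-separable.
\end{enumerate}
\end{definition}

Graphs excluding a fixed minor are $O(1)$-path-separable \cite{AG06}. The converse fails: the complete graph on $\{1,\dots,n\}$ with weights $w(i,j)=|i-j|$ is $1$-path-separable. Thus the bounds for minor-free graphs do not cover this family.

\subsection{Main Results}

We reprove the main theorem of Kamma and Krauthgamer \cite{KK17}, with explicit constants.

\begin{theorem}\label{th:main}
Every $p$-path-separable graph on $n$ vertices is $\beta$-decomposable for
\[
\beta=28\log_2\bigl(3p(1+\log_2 n)\bigr)=O(\ln(p\ln n)).
\]
Moreover, the padding property holds for all $0\le\gamma\le 1/28$.
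\end{theorem}

As in \cite{KK17}, the partition can be sampled in polynomial time once the separators are given. A graph of treewidth $t$ has a balanced separator of at most $t+1$ vertices, and so do its subgraphs. It is therefore $(t+1)$-path-separable, and we also recover the following consequence from \cite{KK17}, which has since been improved to $O(\log t)$ \cite{FFIKLMZ25}.

\begin{corollary}
Every edge-weighted $n$-vertex graph of treewidth $t$ is $O(\ln(t\ln n))$-decomposable.
\end{corollary}

\subsection{Techniques}

\paragraph{Earlier Proofs.}
The proof in \cite{KK17} places a net on every separator path and carves a ball around each net point, inside a subgraph and in the order of the recursion. The radii are independent truncated exponentials, and a backward induction over the balls controls the error caused by truncation.

The simplest route we know of in the later literature has two steps. First, nets on the separator paths yield a \emph{sparse cover}, that is, a family of low-diameter sets of small overlap such that every small ball lies in one of them. This is due to Busch, LaFortune and Tirthapura \cite{BLT14}; see also Filtser \cite{Fil20}. Second, a reduction of Conroy and Filtser \cite[Theorem~4]{CF25} turns any sparse cover into a padded decomposition. In that reduction each set draws a truncated exponential shift, and each vertex picks the set that maximizes the shift plus the vertex's distance to the set's complement, in the manner of \cite{MPX13}. The rate of the exponential must again be tuned to absorb the truncation errors. The reduction is used in this form in recent work \cite{KPP26}. We keep the two-step outline and simplify both steps.

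\paragraph{Labels Instead of Nets.}
We label each vertex by a separator path near it and by its distance from an endpoint of that path, rounded down to a multiple of $r=\Delta/7$. The triangle inequality shows that vertices with equal labels are close, and that a ball of radius $r$ contains only $O(p\log n)$ labels. In other words, the labels form a \emph{sparse partition} in the sense of Jia et al.\ \cite{JLNRS05}. The existence of such partitions is known \cite{BLT14,Fil20}; we only construct one more directly. Slicing by distance from a root goes back to \cite{KPR93}, and distances from the endpoint of a separator path are used in \cite{AFGN18}.

\paragraph{Ordering the Labels at Random.}
Calinescu, Karloff and Rabani \cite{CKR04} order the points at random, draw one radius $R$, and send every point to the first point within distance $R$ of it. We do the same with labels: every vertex takes the first \emph{label} that occurs within distance $R$ of it. The subgraphs $G_j$ and the order of the recursion play no role in this phase. The analysis is the averaging argument of Mendel and Naor \cite[Lemma~3.1]{MN07}, which sharpens that of \cite{FRT04}. Our main observation is that their argument may count labels instead of points. It then replaces the truncated-exponential analyses of both \cite{KK17} and \cite{CF25} by a few lines. We prove everything we use, including this argument.

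\subsection{Preliminaries}

Subgraphs inherit the edge weights of $G$, and $d_H$ is the distance in a subgraph $H$, which is infinite between different components. Balls in a graph are always taken with respect to $d_G$. A \emph{labeling} of a metric space is a function $\ell$ on its points, and we write
\[
L(x,t):=\{\ell(y): y\in B(x,t)\}
\]
for the set of labels that occur within distance $t\ge0$ of $x$. This set is never empty, because it contains $\ell(x)$.

\section{Decomposing Path-Separable Graphs}\label{sec:proof}

This section proves Theorem~\ref{th:main}. Fix a $p$-path-separable graph $G=(V,E,w)$ on $n$ vertices and a bound $\Delta>0$, and put
\[
r:=\Delta/7, \qquad k:=p(1+\log_2 n).
\]

We first collect the separator paths of all levels into a family $\cF(G)$. It consists of the pairs $(G_j,P)$, where $1\le j\le m$ and $P$ is one of the $p_j$ paths forming $P_j$, together with all pairs in $\cF(G')$ for every flap $G'$. In each pair $(H,P)\in\cF(G)$, the graph $H$ is an induced subgraph of $G$ and $P$ is a shortest path in $H$. We fix an endpoint $a_P$ of every such path.

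The construction has two phases. Algorithm~\ref{alg:label} labels the vertices deterministically, and Algorithm~\ref{alg:cluster} turns the labels into a random partition.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\FORALL{$v\in V$}
\STATE pick any $(H,P)\in\cF(G)$ such that $B(v,r)$ is contained in $H$ and meets $P$.\label{line:pick}
\STATE set $\ell(v)\leftarrow\bigl(H,\,P,\,\lfloor d_H(a_P,v)/r\rfloor\bigr)$.
\ENDFOR
\end{algorithmic}
\caption{Labeling the vertices}
\label{alg:label}
\end{algorithm}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE draw a uniformly random order of the labels.
\STATE draw $R$ uniformly from $[r/4,\,3r/4]$, independently of the order.
\STATE let every point $v$ \emph{choose} the first label of $L(v,R)$ in this order.
\RETURN the partition $\Pi$ that groups the points by the label they chose.
\end{algorithmic}
\caption{From labels to clusters}
\label{alg:cluster}
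\end{algorithm}

The ball $B(v,r)$ contains a shortest path from $v$ to each of its vertices, so it induces a connected subgraph. The next lemma therefore shows that line~\ref{line:pick} of Algorithm~\ref{alg:label} always finds a pair.

\begin{lemma}\label{l:family}
The family $\cF(G)$ has the following properties.
\begin{enumerate}
\item[(i)] If $A\subseteq V$ is nonempty and $G[A]$ is connected, then for some $(H,P)\in\cF(G)$ the set $A$ is contained in $H$ and meets $P$.
\item[(ii)] Each vertex lies in $H$ for at most $k$ pairs $(H,P)\in\cF(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, noting that there are no flaps when $n=1$. If $A$ meets $S$, take the least $j$ such that $A$ meets $P_j$. Then $A$ is contained in $G_j$ and meets one of the paths forming $P_j$. If $A$ avoids $S$, then it lies in a single flap and the induction hypothesis applies. This proves~(i). For~(ii), the separator $S$ contributes at most $p$ pairs. A vertex lies in at most one flap, which contributes at most $p(1+\log_2(n/2))=k-p$ further pairs.
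\end{proof}

We next bound the diameter of a label class and the number of labels near a vertex.

\begin{lemma}\label{l:labels}
The labeling $\ell$ of Algorithm~\ref{alg:label} has the following properties.
\begin{enumerate}
\item[(i)] If $\ell(u)=\ell(v)$, then $d_G(u,v)\le 5r$.
\item[(ii)] $|L(x,r)|\le 3k$ for all $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(v)=(H,P,i)$, and write $f=d_H(a_P,\cdot)$. The induced subgraph $H$ contains $B(v,r)$, and with it a shortest path of $G$ from $v$ to each vertex of this ball. As the ball meets $P$, the function $f$ is finite on it, and the triangle inequality in $H$ gives
\begin{equation}\label{eq:lip}
|f(y)-f(v)|\le d_H(y,v)\le r \qquad\text{for all } y\in B(v,r).
\end{equation}

(i) Suppose $u$ has the same label, so that $|f(u)-f(v)|<r$. Take $u'\in P\cap B(u,r)$ and $v'\in P\cap B(v,r)$. Applying \eqref{eq:lip} to both $u$ and $v$ gives $|f(u')-f(v')|\le 3r$. Since $P$ is a shortest path in $H$ starting at $a_P$, its subpath between $u'$ and $v'$ has length exactly $|f(u')-f(v')|$. Hence $d_G(u,v)\le r+3r+r$.

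(ii) Suppose $v\in B(x,r)$. Then $x\in B(v,r)\subseteq V(H)$, which leaves at most $k$ possibilities for $(H,P)$ by Lemma~\ref{l:family}(ii). Given the pair, \eqref{eq:lip} with $y=x$ shows that $i$ differs from $\lfloor f(x)/r\rfloor$ by at most $1$, which leaves three possibilities for $i$.
\end{proof}

The diameter bound follows at once. Two vertices in the same cluster of $\Pi$ are each within distance $R\le r$ of a vertex carrying the label they both chose. By Lemma~\ref{l:labels}(i), their distance is at most $r+5r+r=\Delta$.

It remains to prove the padding property, which does not involve the graph structure.

\begin{lemma}\label{l:pad}
Run Algorithm~\ref{alg:cluster} on any labeled finite metric space, and let $x$ be a point with $|L(x,r)|\le s$. Then for all $0\le\varrho\le r/4$,
\[
\Pr[B(x,\varrho)\subseteq\Pi(x)]\ge s^{-4\varrho/r}.
\]
\end{lemma}

\begin{proof}
Let $g(t):=\ln|L(x,t)|$, so that $0\le g\le\ln s$ on $[0,r]$. Condition on $R$, and note that $R\pm\varrho\in[0,r]$. By the triangle inequality, every $y\in B(x,\varrho)$ satisfies
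\[
L(x,R-\varrho)\subseteq L(y,R)\subseteq L(x,R+\varrho).
\]
So if the first label of $L(x,R+\varrho)$ belongs to $L(x,R-\varrho)$, then all of $B(x,\varrho)$ chooses that label. The order is uniform, so this happens with probability
\[
\frac{|L(x,R-\varrho)|}{|L(x,R+\varrho)|}=e^{-(g(R+\varrho)-g(R-\varrho))}.
\]
When we average the exponent over $R$, the two integrals cancel except near the endpoints:
\[
\E\bigl[g(R+\varrho)-g(R-\varrho)\bigr]
=\frac{2}{r}\left(\int_{3r/4-\varrho}^{3r/4+\varrho}g(t)\,dt-\int_{r/4-\varrho}^{r/4+\varrho}g(t)\,dt\right)
\le\frac{4\varrho}{r}\ln s .
\]
Jensen's inequality $\E[e^{-Z}]\ge e^{-\E[Z]}$, applied to $Z=g(R+\varrho)-g(R-\varrho)$, proves the lemma.
\end{proof}

Finally, let $x\in V$ and $0\le\gamma\le 1/28$, so that $\varrho:=\gamma\Delta=7\gamma r$ is at most $r/4$. By Lemma~\ref{l:labels}(ii) we may apply Lemma~\ref{l:pad} with $s=3k$, and obtain
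\[
\Pr[B(x,\gamma\Delta)\subseteq\Pi(x)]\ge(3k)^{-28\gamma}=2^{-\beta\gamma}
\qquad\text{for } \beta=28\log_2(3k).
\]
This proves Theorem~\ref{th:main}. \qed

\paragraph{A Remark on Sparse Covers.}
Lemma~\ref{l:pad} also reproves the general reduction of \cite[Theorem~4]{CF25}. Suppose a finite metric space is covered by sets of diameter at most $\Delta$, each point lies in at most $s$ sets, and each ball of radius $r=\Delta/\sigma$ lies in some set. Following \cite{JLNRS05}, label each point $v$ by a set containing $B(v,r)$. Every label in $L(x,r)$ is then a set containing $x$. Hence $|L(x,r)|\le s$, and each cluster of Algorithm~\ref{alg:cluster} lies inside the set that its points chose. The clusters thus have diameter at most $\Delta$, and a ball of radius $\gamma\Delta$ is uncut with probability at least $s^{-4\sigma\gamma}$ for all $0\le\gamma\le 1/(4\sigma)$.

\end{document}
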